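\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\Simple}{\mathbb{S}}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\lft}{\mathsf{l}}
\newcommand{\rgt}{\mathsf{r}}
\newcommand{\EXP}{\textup{\textsc{Exptime}}}
\newcommand{\NEXP}{\textup{\textsc{NExptime}}}
\DeclareMathOperator{\paths}{paths}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\key}{key}
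\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\at}{at}

\begin{document}

\title[Intersection Type Unification is Exptime-Complete]{The Algebraic Intersection Type Unification Problem is Exptime-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic intersection type unification problem asks whether some substitution makes two intersection types equal in the subtyping theory of Barendregt, Coppo and Dezani-Ciancaglini with type constants. Dudenhefner, Martens and Rehof proved that the problem is hard for exponential time and left its decidability open. We prove that it is decidable and \EXP-complete, both with and without the universal type $\omega$. We also prove their conjecture that the restriction to rank~1 solutions is in \NEXP, and we show that this restriction is \NEXP-complete.

The decision procedure orders the inequalities between subterms by the size of their smallest interpolants. Once this order is fixed, the existence of a solution in finite types becomes a question about finite word languages, which a tree automaton can answer.
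\end{abstract}

\maketitle

\section{Introduction}

The intersection types of Barendregt, Coppo and Dezani-Ciancaglini~\cite{BCD83} come with a subtyping preorder $\le$, and hence with an equational theory: two types are equal if each is a subtype of the other. \emph{Algebraic intersection type unification} is unification modulo this theory in the presence of type constants. It is interreducible with the satisfiability of finite sets of subtyping constraints.

Dudenhefner, Martens and Rehof~\cite{DMR17} singled out the problem and proved it \EXP-hard. Their bound also holds without the universal type $\omega$, and for \emph{rank~1} solutions, which map variables to intersections of simple types. They left decidability open in all three cases and conjectured a \NEXP\ upper bound for rank~1. We know of no later improvement of these bounds.

This paper determines the complexity of all three problems. Unification is \EXP-complete (Theorem~\ref{thm:main}), and so is unification without $\omega$ (Theorem~\ref{thm:noomega}). In these two theorems the upper bounds are new and the lower bounds are those of~\cite{DMR17}. Rank~1 unification is \NEXP-complete, with or without $\omega$ (Theorem~\ref{thm:rank1}). Here both bounds are new. Thus restricting solutions to rank~1 makes the problem harder, unless $\EXP=\NEXP$.

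\subsection{Motivation}

Unification arises whenever intersection subtyping is combined with the instantiation of type variables. For example, consider combinatory logic with intersection types over a finite basis given in the input, without the rule of intersection introduction. Typability in this system, which is of interest for program synthesis, is polynomial time equivalent to unification~\cite[Sec.~1.1 and~5.1]{DMR17}. By Theorem~\ref{thm:main} it is decidable and \EXP-complete.

The problem is also a test case for unification theory. Its axioms are close to those of theories with decidable unification, but the usual occurs-check is unsound for it. The cyclic constraint $\alpha\dotleq\alpha\to a$ has the solutions $\omega\to a$ and $a\cap(a\to a)$, as observed in~\cite{DMR17}, whereas $\alpha\doteq\alpha\to a$ has none. A decision procedure has to tell these two kinds of cycle apart.

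\subsection{Algebraic properties}

Since $\to$ distributes over $\cap$ in its target, every type is an intersection of \emph{paths} $\theta_1\to\dots\to\theta_k\to a$. A type can therefore be read as a finite language. The difficulty is that the letters $\theta_i$ are again unknown types, and that they are compared by subtyping.

We replace these letters by a polynomial number of symbols. Let $S$ be a solution. For subterms $\sigma,\tau$ of the input, call $\rho$ an \emph{interpolant} of $(\sigma,\tau)$ if $S(\sigma)\le\rho\le S(\tau)$, and order the pairs by the size of their smallest interpolants. An argument of a smallest interpolant can only interpolate strictly earlier pairs. This fact takes the place of the occurs-check. It allows us to describe an argument by a subterm $\sigma$ that bounds it from below and a \emph{level} $m$, which says that the argument interpolates $(\sigma,\tau)$ only if this pair is among the first $m$. Conversely, languages over such symbols can be turned back into finite types by recursion on levels.

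\section{Related work}

\subsection{Related work in unification theory}

Baader and Narendran~\cite{BN01} showed that unification modulo an associative, commutative, idempotent operator with unit and homomorphisms is \EXP-complete. They translate it into equations between finite languages and solve these with tree automata. Anantharaman, Narendran and Rusinowitch~\cite{ANR04} used this result to treat one-sided distributivity. As explained in~\cite[Sec.~2.1]{DMR17}, contravariance prevents a direct transfer to intersection types. Our Lemma~\ref{lem:lang} applies the tree automaton method of~\cite{BN01} after an encoding step. That step stores pending updates next to the letters of a word, a device familiar from pushdown systems. Guessing the order relations between subterms, subject to a well-foundedness condition, has a precedent in unification for the description logic $\mathcal{EL}$~\cite{BM10}.

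For rank~1 we follow the proposal of~\cite[Sec.~6]{DMR17} to pass to set constraints with projections and singleton conditions. Set constraints with projections are \NEXP-complete over arbitrary sets of terms~\cite{CP10}, but unification requires finite sets. We give a complete reduction to a restricted class of set constraints and decide that class over finite sets. Our lower bound uses a singleton to force uniqueness along a chain, much as nominals are used in lower bounds for description logics~\cite{Tob00}.

\subsection{Related work in type theory}

Without intersections, satisfiability of non-structural subtyping constraints over finite types is decidable by means of a canonical solution described by an automaton~\cite{KPS94,PWO97}. The idea of describing a subterm of a solution by its lower and upper bounds comes from that work. The tallying problem for set-theoretic types is decidable~\cite{CNXA15}, but its solutions may be recursive types, so finiteness is not an issue there. Unification with expansions~\cite{Ron88}, used to compute principal typings, is a different problem from the one considered here.

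\medskip
\textbf{Organization of the paper.} Sec.~\ref{sec:types} collects the facts about subtyping that we need. Sec.~\ref{sec:unif} states the problem, solves an auxiliary problem on languages, and proves the \EXP\ upper bound, first with $\omega$ and then without it. Sec.~\ref{sec:rank1} treats rank~1, and Sec.~\ref{sec:concl} concludes.

\section{Intersection types}\label{sec:types}

\begin{definition}[Types]
The set $\TT$ of types is generated by
\[
\sigma,\tau,\rho,\theta ::= a\mid\alpha\mid\omega\mid\sigma\to\tau\mid\sigma\cap\tau,
\]
where $a$ ranges over constants and $\alpha$ over variables. Constants and variables are \emph{atoms}; $\omega$ is not an atom. A type is \emph{simple} if it contains neither $\cap$ nor $\omega$. We write $|\tau|$ for the number of nodes of $\tau$.
\end{definition}

\begin{definition}[Subtyping~\cite{BCD83}]
The relation $\le$ is the least preorder that satisfies the axioms
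\[
\sigma\le\omega,\quad \omega\le\omega\to\omega,\quad \sigma\cap\tau\le\sigma,\quad \sigma\cap\tau\le\tau,\quad (\sigma\to\tau)\cap(\sigma\to\rho)\le\sigma\to(\tau\cap\rho)
\]
and is closed under the rules
\[
\frac{\sigma\le\tau\qquad\sigma\le\rho}{\sigma\le\tau\cap\rho}\qquad\qquad
\frac{\sigma'\le\sigma\qquad\tau\le\tau'}{\sigma\to\tau\le\sigma'\to\tau'}.
\]
\end{definition}

We write $\sigma=\tau$ for mutual subtyping and $\sigma\equiv\tau$ for syntactic identity. Arrows associate to the right, and the empty intersection is $\omega$. We have $\sigma\to\bigcap_{i\in I}\tau_i=\bigcap_{i\in I}(\sigma\to\tau_i)$ for every finite $I$, including $I=\emptyset$. Subtyping is preserved when atoms are uniformly replaced by types.

\begin{definition}[Paths]
A \emph{path} is a type $\theta_1\to\dots\to\theta_k\to x$, where $k\ge0$ and $x$ is an atom. The $\theta_i$ are its \emph{arguments}. We put
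\begin{align*}
\paths(\omega)&=\emptyset, & \paths(\sigma\cap\tau)&=\paths(\sigma)\cup\paths(\tau),\\
\paths(x)&=\{x\}, & \paths(\sigma\to\tau)&=\{\sigma\to\pi\mid\pi\in\paths(\tau)\}.
\end{align*}
\end{definition}

By distributivity, $\tau=\bigcap\paths(\tau)$. The set $\paths(\tau)$ has at most $|\tau|$ members, and their arguments are proper subterms of $\tau$. The next lemma is a standard form of beta-soundness; see~\cite{BCD83} and~\cite[Sec.~3]{DMR17}.

\begin{lemma}\label{lem:path}
Let $\pi\equiv\theta_1\to\dots\to\theta_k\to x$ with $x$ an atom. Then $\sigma\le\pi$ iff $\paths(\sigma)$ has a member $\theta'_1\to\dots\to\theta'_k\to x$ with $\theta_i\le\theta'_i$ for all $i$. In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega\not\le\pi$, and an atom $y$ satisfies $y\le\pi$ iff $\pi\equiv y$;
\item $\sigma\cap\tau\le\pi$ iff $\sigma\le\pi$ or $\tau\le\pi$;
\item $\sigma\to\tau\le\pi$ iff $\pi\equiv\theta\to\pi'$ with $\theta\le\sigma$ and $\tau\le\pi'$.
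\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma\sqsubseteq\pi$ for the stated condition on $\paths(\sigma)$. It implies $\sigma\le\pi$ by contravariance. For the converse we show, by induction on the derivation of $\sigma\le\tau$, that $\tau\sqsubseteq\pi$ implies $\sigma\sqsubseteq\pi$ for all paths $\pi$. For every axiom we have $\paths(\tau)\subseteq\paths(\sigma)$. Reflexivity, transitivity and the rule for $\cap$ are immediate. For the arrow rule, use transitivity on the first argument of $\pi$ and the induction hypothesis on the rest of $\pi$. Now take $\tau\equiv\pi$.
\end{proof}

Two consequences follow by induction on size. First, simple types satisfy $\varphi\le\psi$ iff $\varphi\equiv\psi$. Second, a valid inequality between $\omega$-free types has a derivation without $\omega$, because $\tau=\bigcap\paths(\tau)$ has one for $\omega$-free $\tau$. So subtyping in the $\omega$-free fragment is the restriction of $\le$.

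\section{Intersection type unification}\label{sec:unif}

\subsection{The unification problem}

\begin{problem}[Satisfiability]
For a finite set $C$ of constraints $\sigma\dotleq\tau$, decide whether some substitution $S$ of types for variables satisfies $S(\sigma)\le S(\tau)$ for all of them.
\end{problem}

\begin{problem}[Unification]
For a finite set $C$ of constraints $\sigma\doteq\tau$, decide whether some substitution $S$ satisfies $S(\sigma)=S(\tau)$ for all of them.
\end{problem}

In the \emph{$\omega$-free fragment}, $\omega$ may occur neither in $C$ nor in the values of $S$. In the \emph{rank~1} problems, every $S(\alpha)$ must be a possibly empty intersection of simple types. An equation amounts to two inequalities, and $\sigma\dotleq\tau$ has the same solutions as $\sigma\cap\tau\doteq\sigma$. In every variant it therefore suffices to study satisfiability.

Let $A$ be the set of constants in $C$, with one constant added if there is none. A type is \emph{ground} if all its atoms belong to $A$. Replacing all other atoms in the values of a solution by a member of $A$ gives a ground solution, and preserves $\omega$-freeness and rank~1. We consider only ground solutions from now on.

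\subsection{Capped language constraints}

Let $B$ be a finite set and $N$ a number given in unary. A \emph{letter} is a pair $\ell=(b,m)$ in $\Sigma=B\times\{0,\dots,N\}$, and $m$ is its \emph{level}. A \emph{word} is a member of $\Sigma^*A$. \emph{Capping} at $c\in\{0,\dots,N\}$ is defined by $(b,m)\dn c=(b,\min(m,c))$. It extends to words letter by letter, leaving the final constant unchanged, and then to sets of words.

\begin{definition}[Capped system]
A \emph{capped system} over $\Sigma$ and $A$ is a finite set of constraints of the forms
\[
\text{(a) } a\in X,\quad \text{(b) } X\dn m\subseteq Y,\quad \text{(c) } \ell X\subseteq Y,\quad \text{(d) } X\subseteq E_1\cup\dots\cup E_r,\quad \text{(e) } X\ne\emptyset.
\]
Here $X,Y$ are unknowns, $r\ge0$, and each $E_i$ has the form $\{a\}$, $Y$ or $\ell Y$. A \emph{finite solution} assigns finite sets of words to the unknowns so that all constraints hold.
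\end{definition}

\begin{lemma}\label{lem:lang}
Whether a capped system has a finite solution is decidable in time $2^{p(n)}$, where $p$ is a polynomial and $n$ is the total size of the system, $\Sigma$ and $A$.
\end{lemma}

\begin{proof}
Capping changes all letters of a word at once, so we first make it a local operation. Let $\Gamma=\Sigma\times\{0,\dots,N\}$, and call the members of $\Gamma^*A$ \emph{codes}. For $0\le c\le N$ define a map $d_c$ from codes to words by
\[
d_c(a)=a,\qquad d_c((\ell,k)v)=(\ell\dn c)\,d_{\min(c,k)}(v).
\]
These maps preserve length, $d_N$ is onto, and
\begin{equation}\label{eq:code}
d_c(v)\dn m=d_{\min(c,m)}(v),\qquad \ell\,d_c(v)=d_N((\ell,c)v).
\end{equation}

A \emph{label} is a set of pairs $(X,c)$, where $X$ is an unknown and $0\le c\le N$. A \emph{labelling} $\Lambda$ assigns a label to each code. It is \emph{finite} if only finitely many codes have a nonempty label. It is \emph{valid} if, for each constraint of the system, the corresponding condition below holds for all $v$ and $c$.
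\begin{enumerate}[label=(\alph*)]
\item $(X,N)\in\Lambda(a)$.
\item If $(X,c)\in\Lambda(v)$, then $(Y,\min(c,m))\in\Lambda(v)$.
\item If $(X,c)\in\Lambda(v)$, then $(Y,N)\in\Lambda((\ell,c)v)$.
\item If $(X,c)\in\Lambda(v)$, then for some $i$ one of the following holds:
\begin{itemize}
\item $E_i$ is $\{a\}$ and $v=a$;
\item $E_i$ is $Y$ and $(Y,c)\in\Lambda(v)$;
\item $E_i$ is $\ell Y$ and $v=(\ell',k)v'$, with $\ell'\dn c=\ell$ and $(Y,\min(c,k))\in\Lambda(v')$.
\end{itemize}
\item Some label of $\Lambda$ contains a pair with first component $X$.
\end{enumerate}
By~\eqref{eq:code} and the definition of $d_c$, a finite solution gives the valid finite labelling $\Lambda(v)=\{(X,c)\mid d_c(v)\in X\}$. For the same reasons, a valid finite labelling gives the finite solution $X=\{d_c(v)\mid(X,c)\in\Lambda(v)\}$.

The codes form a forest with roots $a\in A$, in which the children of $v$ are the codes $gv$ for $g\in\Gamma$. Conditions (a)--(d) amount to a test on $(a,\Lambda(a))$ at each root and a test on $(\Lambda(v),g,\Lambda(gv))$ at each edge. Write $Q\xrightarrow{g}Q'$ if $(Q,g,Q')$ passes the edge test. Note that $\emptyset\xrightarrow{g}\emptyset$. Let $\mathcal F$ be the least set of pairs of labels that contains $(\emptyset,\emptyset)$ and is closed under the rule
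\[
\text{if } Q\xrightarrow{g}Q_g \text{ and } (Q_g,Z_g)\in\mathcal F \text{ for all } g\in\Gamma, \text{ then } \Bigl(Q,\ Q\cup\bigcup_{g}Z_g\Bigr)\in\mathcal F.
\]
By induction, $(Q,Z)\in\mathcal F$ iff the full $\Gamma$-branching tree has a finite labelling that passes all edge tests, has root label $Q$, and whose labels have union $Z$. Hence a valid finite labelling exists iff there are pairs $(Q_a,Z_a)\in\mathcal F$, for $a\in A$, such that every $(a,Q_a)$ passes the root test and $\bigcup_aZ_a$ mentions every unknown required by~(e). There are exponentially many labels and $|\Gamma|$ is polynomial, so the rule has exponentially many instances. Thus we can compute $\mathcal F$ and check the last condition within the stated time.
\end{proof}

\subsection{\textsc{Exptime} upper bound}\label{sec:upper}

Fix a set $C$ of subtyping constraints. Let $T$ consist of the subterms of $C$, the type $\omega$, and a fresh variable $\alpha_0$. The last two are added for use in Sec.~\ref{sec:noomega}.

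\begin{definition}[Schedule]
A \emph{schedule} is a list $s=(\sigma_1,\tau_1),\dots,(\sigma_N,\tau_N)$ of distinct pairs from $T\times T$ that contains $(\sigma,\tau)$ for every constraint $\sigma\dotleq\tau$ of $C$. It determines the alphabet $\Sigma=T\times\{0,\dots,N\}$ and, for $\tau\in T$, the set of letters
\[
\Sigma_\tau=\{(\sigma_j,m)\mid 1\le j\le m\le N,\ \tau_j\equiv\tau\}.
\]
\end{definition}

Thus $(\sigma,m)\in\Sigma_\tau$ iff $(\sigma,\tau)$ is among the first $m$ pairs. We associate with $s$ the following system $\mathscr L_s$, which has an unknown $L_\tau$ for each $\tau\in T$.
\begin{enumerate}[label=(L\arabic*)]
\item $L_\omega=\emptyset$, \ $L_a=\{a\}$, \ $L_{\sigma\cap\tau}=L_\sigma\cup L_\tau$ \hfill (for $a\in T$ and $\sigma\cap\tau\in T$)
\item $(\sigma,N)L_\tau\subseteq L_{\sigma\to\tau}\subseteq\Sigma_\sigma L_\tau$ \hfill (for $\sigma\to\tau\in T$)
\item $L_{\tau_j}\dn(j-1)\subseteq L_{\sigma_j}$ \hfill (for $1\le j\le N$)
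\end{enumerate}
Once equations are split into inclusions, this is a capped system of size polynomial in the size of $C$. Intuitively, $L_\tau$ describes the paths above the value of $\tau$. Condition (L3) says that a path which crosses the $j$-th inequality may afterwards use only earlier inequalities to compare its arguments.

\begin{example}
For $\alpha\dotleq\alpha\to a$ take the schedule $(\alpha,\alpha\to a),(\alpha,\alpha)$. There is a finite solution with $L_{\alpha\to a}=\{(\alpha,2)a\}$ and $L_\alpha=\{(\alpha,0)a\}$. Lemma~\ref{lem:sound} below turns it into $\alpha\mapsto\omega\to a$.

Now add the constraint $\alpha\to a\dotleq\alpha$ and take any schedule. By (L2), $L_{\alpha\to a}$ contains $(\alpha,N)a$, and the pair $(\alpha,\alpha)$ must have some index $j$. By (L3) this word moves to $L_\alpha$, has its level lowered below $j$, and moves back to $L_{\alpha\to a}$. There it violates (L2).
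\end{example}

\begin{lemma}\label{lem:complete}
If $C$ is satisfiable, then $\mathscr L_s$ has a finite solution for some schedule $s$.
\end{lemma}

\begin{proof}
Let $S$ be a ground solution. In this proof, \emph{admissible} means ground. We use only two properties of this notion: subterms of admissible types are admissible, and $S(\sigma)$ is admissible for every subterm $\sigma$ of $C$.

An \emph{interpolant} of $(\sigma,\tau)\in T\times T$ is an admissible type $\rho$ with $S(\sigma)\le\rho\le S(\tau)$. For every pair that has an interpolant, choose one of least size. List these pairs as $(\sigma_1,\tau_1),\dots,(\sigma_N,\tau_N)$ so that the chosen interpolants satisfy
\[
|\rho_1|\le|\rho_2|\le\dots\le|\rho_N|.
\]
This list is a schedule $s$, since a constraint $\sigma\dotleq\tau$ of $C$ has the interpolant $S(\sigma)$.

Say that an admissible type $\theta$ \emph{fits} the letter $(\sigma,m)$ if
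\[
S(\sigma)\le\theta,\qquad\text{and}\qquad (\sigma,m)\in\Sigma_\tau\ \text{ for every }\tau\in T\text{ with }\theta\le S(\tau).
\]
For admissible $\theta$ and $\theta'$ the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item If $S(\sigma)\le\theta$, then $\theta$ fits $(\sigma,N)$.
\item If $S(\sigma)\le\theta$ and $|\theta|<|\rho_j|$, then $\theta$ fits $(\sigma,j-1)$.
\item If $\theta$ fits $\ell$ and $\theta\le\theta'$, then $\theta'$ fits $\ell$.
\end{enumerate}
Indeed, if $S(\sigma)\le\theta\le S(\tau)$, then $(\sigma,\tau)$ has an index $i$ with $|\rho_i|\le|\theta|$. This gives (F1). If also $|\theta|<|\rho_j|$, then $i<j$, which gives (F2). Transitivity gives (F3).

Now put
\[
L_\tau=\{\ell_1\dots\ell_k\,a\mid S(\tau)\le\theta_1\to\dots\to\theta_k\to a\ \text{ for some }\theta_i\text{ fitting }\ell_i\}.
\]
By Lemma~\ref{lem:path}, $k$ is the number of arguments of a member of $\paths(S(\tau))$, so $L_\tau$ is finite.

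Condition (L1) follows from Lemma~\ref{lem:path}(i) and (ii). The first inclusion of (L2) holds because $S(\sigma)$ fits $(\sigma,N)$, by (F1). For the second, let $\ell_1\dots\ell_ka\in L_{\sigma\to\tau}$ with witnesses $\theta_1,\dots,\theta_k$. By Lemma~\ref{lem:path}(iii) we have $k\ge1$, $\theta_1\le S(\sigma)$ and $\ell_2\dots\ell_ka\in L_\tau$. Since $\theta_1$ fits $\ell_1$, we get $\ell_1\in\Sigma_\sigma$.

For (L3), let $w=\ell_1\dots\ell_ka\in L_{\tau_j}$ with witnesses $\theta_1,\dots,\theta_k$. Then
\[
\rho_j\le S(\tau_j)\le\theta_1\to\dots\to\theta_k\to a.
\]
By Lemma~\ref{lem:path}, $\paths(\rho_j)$ has a member $\pi\equiv\theta'_1\to\dots\to\theta'_k\to a$ with $\theta_i\le\theta'_i$. Each $\theta'_i$ is a proper subterm of $\rho_j$, so it is admissible and smaller than $\rho_j$. Write $\ell_i=(\sigma,m)$. Then $\theta'_i$ fits $(\sigma,m)$ by (F3) and fits $(\sigma,j-1)$ by (F2). One of these two letters is $\ell_i\dn(j-1)$. As $S(\sigma_j)\le\rho_j\le\pi$, we conclude that $w\dn(j-1)\in L_{\sigma_j}$.
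\end{proof}

For a set $L$ of words, let $L^{<m}$ be the set of those words in $L$ all of whose letters have level less than $m$.

\begin{lemma}\label{lem:sound}
If $\mathscr L_s$ has a finite solution for some schedule $s$, then $C$ is satisfiable.
\end{lemma}

\begin{proof}
Interpret letters and words as types by
\[
\sem{(\sigma,m)}\equiv\bigcap\{\sem w\mid w\in L_\sigma^{<m}\},\qquad
\sem{\ell_1\dots\ell_ka}\equiv\sem{\ell_1}\to\dots\to\sem{\ell_k}\to a.
\]
This is a recursion on levels with finite intersections, so it defines finite types. For $\tau\in T$ put $\widehat\tau\equiv\bigcap\{\sem w\mid w\in L_\tau\}$.

Lowering a level removes components, so $\sem\ell\le\sem{\ell\dn m}$. By contravariance, $\sem{w\dn m}\le\sem w$ for every word $w$. We claim that
\begin{equation}\label{eq:between}
\widehat\sigma\le\sem{(\sigma,m)}\ \text{ for all }(\sigma,m)\in\Sigma,\qquad\quad \sem\ell\le\widehat\tau\ \text{ for all }\ell\in\Sigma_\tau.
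\end{equation}
The first part holds since $L_\sigma^{<m}\subseteq L_\sigma$. For the second, let $\ell=(\sigma_j,m)$ with $j\le m$ and $\tau_j\equiv\tau$, and let $w\in L_\tau$. By (L3) we have $w\dn(j-1)\in L_{\sigma_j}^{<m}$. Hence $\sem\ell\le\sem{w\dn(j-1)}\le\sem w$, which proves the claim.

By (L1) we have $\widehat\omega=\omega$, $\widehat a=a$ and $\widehat{\sigma\cap\tau}=\widehat\sigma\cap\widehat\tau$. Let $\sigma\to\tau\in T$. The first inclusion of (L2), distributivity and~\eqref{eq:between} give
\[
\widehat{\sigma\to\tau}\ \le\ \bigcap_{w\in L_\tau}\bigl(\sem{(\sigma,N)}\to\sem w\bigr)\ =\ \sem{(\sigma,N)}\to\widehat\tau\ \le\ \widehat\sigma\to\widehat\tau.
\]
By the second inclusion, every word of $L_{\sigma\to\tau}$ has the form $\ell w$ with $\ell\in\Sigma_\sigma$ and $w\in L_\tau$. For such a word,~\eqref{eq:between} gives $\widehat\sigma\to\widehat\tau\le\sem\ell\to\sem w$. Therefore $\widehat{\sigma\to\tau}=\widehat\sigma\to\widehat\tau$.

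Define $S(\alpha)\equiv\widehat\alpha$. By induction, $S(\tau)=\widehat\tau$ for all $\tau\in T$. For every $j$,~\eqref{eq:between} yields $S(\sigma_j)\le\sem{(\sigma_j,j)}\le S(\tau_j)$. The schedule contains all constraints of $C$, so $S$ is a solution.
\end{proof}

\begin{theorem}\label{thm:main}
Intersection type satisfiability and intersection type unification are decidable and \EXP-complete.
\end{theorem}

\begin{proof}
There are at most $(|T|^2+1)^{|T|^2}$ schedules. For each schedule $s$ we test in exponential time whether $\mathscr L_s$ has a finite solution (Lemma~\ref{lem:lang}). By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, some test succeeds iff $C$ is satisfiable. Both problems are \EXP-hard by~\cite[Sec.~5.3]{DMR17}.
\end{proof}

The proof also bounds the solutions. The \emph{order} of a type is the largest number of times that a branch of its syntax tree enters the left side of an arrow.

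\begin{corollary}
A satisfiable set of constraints of size $n$ has a solution of order $O(n^2)$. Such a solution, written with shared subterms, can be computed in exponential time.
\end{corollary}

\begin{proof}
By induction, $\sem{(\sigma,m)}$ has order at most $m$. So the solution of Lemma~\ref{lem:sound} has order at most $N+1\le|T|^2+1$.

In the proof of Lemma~\ref{lem:lang}, record for each member of $\mathcal F\setminus\{(\emptyset,\emptyset)\}$ the rule instance that first produced it. With the choices at the roots, this gives an acyclic automaton of exponential size that reads a code from right to left and computes its label in a valid finite labelling. Codes without a run have the empty label. For a state $q$, $c\le N$ and $m\le N+1$, let $t(q,c,m)$ be the intersection of the types $\sem{d_c(v)}$, where $v$ leads to $q$ and all levels of $d_c(v)$ are less than $m$. By distributivity, $t(q,c,m)$ equals the intersection of the constants that lead to $q$ and of the types
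\[
\sem{\ell\dn c}\to t(q',\min(c,k),m),
\]
taken over the transitions from $q'$ to $q$ on $(\ell,k)$ for which $\ell\dn c$ has level less than $m$. Further, $\sem{(\sigma,m)}$ equals the intersection of the $t(q,c,m)$ with $(L_\sigma,c)$ in the label of $q$, and the same expression with $m=N+1$ gives $\widehat\sigma$. These exponentially many equations are acyclic and describe the solution within the same bound on the order.
\end{proof}

\subsection{\texorpdfstring{\textsc{Exptime} upper bound without $\omega$}{Exptime upper bound without omega}}\label{sec:noomega}

Let $C$ be $\omega$-free. Lemma~\ref{lem:sound} introduces $\omega$ only through empty intersections, and we now exclude these. Call a schedule \emph{proper} if it contains $(\sigma,\omega)$ for every $\sigma\in T\setminus\{\omega\}$ and does not contain $(\omega,\omega)$. Let $e(\sigma)$ be the index of $(\sigma,\omega)$. Then $\Sigma_\omega$ consists of the letters $(\sigma,m)$ with $\sigma\not\equiv\omega$ and $m\ge e(\sigma)$. The system $\mathscr L'_s$ extends $\mathscr L_s$ by two conditions.
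\begin{enumerate}[label=(L\arabic*),start=4]
\item $L_\tau\subseteq\Sigma_\omega^*A$ \hfill (for $\tau\in T$)
\item $L_\sigma^{<e(\sigma)}\ne\emptyset$ \hfill (for $\sigma\in T\setminus\{\omega\}$)
\end{enumerate}
Both can be written in a capped system with new unknowns. For (L4) use $L_\tau\subseteq K$ and $K\subseteq A\cup\Sigma_\omega K$; if (L4) holds, the suffixes of the words in the $L_\tau$ provide a finite $K$. For (L5) use $K_\sigma\ne\emptyset$ and $K_\sigma\dn(e(\sigma)-1)\subseteq L_\sigma$.

\begin{lemma}\label{lem:noomega}
The set $C$ has an $\omega$-free solution iff $\mathscr L'_s$ has a finite solution for some proper schedule $s$.
\end{lemma}

\begin{proof}
``$\Longrightarrow$'': Let $S$ be a ground $\omega$-free solution, and let $M$ be the largest size of $S(\tau)$ for $\tau\in T\setminus\{\alpha_0\}$. Since $\alpha_0$ does not occur in $C$, we may let $S(\alpha_0)$ be the intersection of all ground $\omega$-free types of size at most $M$. Repeat the proof of Lemma~\ref{lem:complete}, with \emph{admissible} now meaning ground and $\omega$-free. We obtain a schedule and finite languages that satisfy (L1)--(L3).

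For $\sigma\not\equiv\omega$ the pair $(\sigma,\omega)$ has an interpolant of size at most $M$: take a constant if $\sigma\equiv\alpha_0$, and $S(\sigma)$ otherwise. The pair $(\omega,\omega)$ has none, since every $\omega$-free type lies below a path. So the schedule is proper. A type $\theta$ that fits a letter $\ell$ satisfies $\theta\le S(\omega)$, and hence $\ell\in\Sigma_\omega$. This gives (L4).

For (L5) let $j=e(\sigma)$ and choose $\theta_1\to\dots\to\theta_k\to a$ in $\paths(\rho_j)$. We have $|\theta_i|<|\rho_j|\le M$, so $S(\alpha_0)\le\theta_i$. By (F2), each $\theta_i$ fits $(\alpha_0,j-1)$. Thus the word $(\alpha_0,j-1)^k\,a$ belongs to $L_\sigma^{<j}$.

``$\Longleftarrow$'': Take the solution constructed in Lemma~\ref{lem:sound}. By induction on $m$, the type $\sem{(\sigma,m)}$ is $\omega$-free whenever $(\sigma,m)\in\Sigma_\omega$. Indeed, $L_\sigma^{<m}$ is nonempty by (L5), and by (L4) its words use only letters of $\Sigma_\omega$, all of smaller level. By (L4) and (L5) again, every $\widehat\alpha$ is a nonempty intersection of $\omega$-free types.
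\end{proof}

\begin{theorem}\label{thm:noomega}
Satisfiability and unification in the $\omega$-free fragment are \EXP-complete.
\end{theorem}

\begin{proof}
Try all proper schedules and apply Lemmas~\ref{lem:lang} and~\ref{lem:noomega}. Both problems are \EXP-hard by~\cite[Sec.~5.4]{DMR17}.
\end{proof}

\begin{remark}
In the reduction of~\cite[Sec.~5.4]{DMR17} all arguments of arrows are constants, and the intended solution consists of intersections of simple types. One of these is empty if the winning strategy never uses some tile. This is easily avoided. Read equations as pairs of inequalities and take a new constant $\#$. For each path $a_1\to\dots\to a_k\to\alpha$ of a right-hand side, add the component $a_1\to\dots\to a_k\to\#$ to the left-hand side. Adding $\#$ to every value of the intended solution gives an $\omega$-free solution of the new constraints. Replacing $\#$ by $\omega$ turns any solution of the new constraints into a solution of the old ones.
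\end{remark}

\section{Rank 1 unification}\label{sec:rank1}

Let $\Simple$ be the set of ground simple types. We identify a value $S(\alpha)$ of a rank~1 substitution with the finite set of its components. For $\varphi\in\Simple$, Lemma~\ref{lem:path} shows that $S(\alpha)\le\varphi$ iff $\varphi\in S(\alpha)$, and that $\varphi\le S(\alpha)$ iff $S(\alpha)\subseteq\{\varphi\}$.

\subsection{Set constraints over finite sets}

\begin{definition}[Set system]
\emph{Set expressions} $E$ are generated by
\[
P::=a\mid\alpha\mid P\cdot E,\qquad E,F::=P\mid\mathbf 0\mid\mathbf 1\mid E\sqcup F\mid E\sqcap F\mid E\Rightarrow F.
\]
An assignment $S$ of finite subsets of $\Simple$ to variables gives each expression a value $E^S\subseteq\Simple$. We put $a^S=\{a\}$, $\alpha^S=S(\alpha)$, $\mathbf 0^S=\emptyset$ and $\mathbf 1^S=\Simple$. The symbols $\sqcup$ and $\sqcap$ denote union and intersection of sets, and
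\begin{align*}
(E\Rightarrow F)^S&=\{\varphi\to\psi\mid\varphi\in E^S,\ \psi\in F^S\},\\
(P\cdot E)^S&=\{\psi\mid(\varphi\to\psi)\in P^S\text{ for some }\varphi\in E^S\}.
\end{align*}
A \emph{set system} is a finite set of inclusions $x\subseteq E$, where $x$ is an atom, and of cardinality constraints $|\alpha|\ge1$ and $|\alpha|=1$. A \emph{solution} is an assignment of finite sets that satisfies them.
\end{definition}

Expressions of the form $P$ always have finite values. We call $P\cdot E$ an \emph{application}.

\begin{lemma}\label{lem:sets}
Solvability of set systems is in \NEXP.
\end{lemma}

\begin{proof}
Let $\mathcal E$ consist of the subexpressions of the system and the constants in $A$. A \emph{profile} is a set $c\subseteq\mathcal E\setminus\{\mathbf 0\}$ with the following properties. If $E\sqcup F\in c$, then $E\in c$ or $F\in c$. If $E\sqcap F\in c$, then $E,F\in c$. If $x\in c$ and $x\subseteq E$ is a constraint, then $E\in c$. There are at most $\kappa=2^{|\mathcal E|}$ profiles.

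A triple $(c_1,c_2,c)$ of profiles is \emph{legal} if $c$ contains no constant, and $(E\Rightarrow F)\in c$ implies $E\in c_1$ and $F\in c_2$. The triple \emph{serves} $P\cdot E$ if $P\in c$ and $E\in c_1$.

A \emph{diagram} is a finite acyclic graph whose nodes $p$ carry profiles $c(p)$, subject to three conditions.
\begin{itemize}
\item For each $a\in A$ there is one sink. Its profile contains $a$, no other constant, and no expression $E\Rightarrow F$.
\item Every other node $p$ has an edge to a \emph{source} $\src(p)$ and an edge to a \emph{target} $\tgt(p)$. Its triple $(c(\src(p)),c(\tgt(p)),c(p))$ is legal.
\item For each constraint $|\alpha|\ge1$ (resp.\ $|\alpha|=1$), at least one (resp.\ exactly one) node has $\alpha$ in its profile.
\end{itemize}
A \emph{demand} of $p$ is an application in $c(p)$. It is \emph{met} if it is served by the triple of a node with target $p$. A diagram is \emph{complete} if all demands are met.

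\smallskip
\emph{Step 1: the system is solvable iff there is a complete diagram.}
Given a solution $S$, take as nodes all subterms of members of the sets $P^S$, where $P\in\mathcal E$ is an atom or an application. Give $\varphi\to\psi$ the source $\varphi$ and the target $\psi$, and put $c(\varphi)=\{E\in\mathcal E\mid\varphi\in E^S\}$. This is a complete diagram.

Conversely, each node $p$ of a complete diagram unfolds to a simple type $t(p)$. Put $S(\alpha)=\{t(p)\mid\alpha\in c(p)\}$. By induction on $E$, $E\in c(p)$ implies $t(p)\in E^S$; completeness is used for applications. For an atom $x$, every member of $x^S$ is $t(p)$ for some $p$ with $x\in c(p)$, so the inclusions hold. The cardinality constraints hold as well. Note that $t$ need not be injective.

\smallskip
\emph{Step 2: cores.}
A complete diagram may be too large to guess, so we guess only a part of it. Given a diagram, call a legal triple $(c_1,c_2,c)$ \emph{free} if $c_1$ occurs in the diagram and $c$ contains no variable constrained by $|\alpha|=1$. Define the \emph{good} profiles inductively: $c_2$ is good if every application in $c_2$ is served by a free triple $(c_1,c_2,c)$ with $c$ good. A demand of $p$ is \emph{deferrable} if it is served by a free triple $(c_1,c(p),c)$ with $c$ good. This depends only on the demand, on $c(p)$, and on the set of profiles in the diagram. A \emph{core} is a diagram in which every demand is met or deferrable. Being a core can be checked in time polynomial in $\kappa$ and the size of the diagram.

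Every core extends to a complete diagram. For a deferrable demand of $p$, with triple $(c_1,c(p),c)$, add a new node with profile $c$ and target $p$, whose source is a node of the core with profile $c_1$. Treat the demands of the new node in the same way, using profiles that became good at an earlier stage than $c$. This process terminates, and it preserves acyclicity and the cardinality conditions.

\smallskip
\emph{Step 3: a complete diagram yields a core with at most $2\kappa(\kappa+1)$ nodes.}
Let $h(p)$ be the length of a longest path from $p$ in the given diagram. We keep these numbers fixed. They will decrease strictly along all edges, so all graphs below are acyclic.

For each profile that occurs, choose a \emph{representative}: a node with that profile for which $h$ is least. A sink is the only node with its profile, and so is a node whose profile contains a variable constrained by $|\alpha|=1$. All such nodes are therefore representatives. Redirect every source edge to the representative of the profile of its endpoint. No triple changes, so the diagram remains complete.

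Let $K$ be the closure of the set of representatives under $\tgt$. Then $K$ is a diagram with the same set of profiles, and the triple of every node outside $K$ is free. The demands of a node $p\notin K$ are met by nodes $q\notin K$ with $h(q)>h(p)$. By downward induction on $h$, every node outside $K$ has a good profile. Hence $K$ is a core.

It remains to shorten $K$. Its target edges form a forest. A node that is the target of no node of $K$ is a representative, so there are at most $\kappa$ such nodes. Consequently fewer than $\kappa$ nodes are targets of two or more nodes of $K$. Call these branching nodes and the representatives \emph{special}. The other nodes form at most $2\kappa$ chains, each obtained by following $\tgt$ from a special node until the next special node is reached.

Suppose that a chain contains nodes $p$ and $q=\tgt^i(p)$, with $i\ge1$, that have the same profile. Let $p'$ be the unique node with target $p$. Delete $p,\tgt(p),\dots,\tgt^{i-1}(p)$ and make $q$ the target of $p'$. No representative is deleted, and the remaining nodes keep their triples. Each demand of $q$ was also a demand of $p$, so it is now met by $p'$ or is deferrable. No other remaining node is affected, and we again have a core. Repeating this leaves at most $\kappa$ nodes in each chain.

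\smallskip
By the three steps, it suffices to guess a diagram with at most $2\kappa(\kappa+1)$ nodes and to check that it is a core.
\end{proof}

\subsection{\textsc{NExptime} upper bound}

\begin{lemma}\label{lem:r1upper}
Rank~1 satisfiability is in \NEXP, with or without $\omega$.
\end{lemma}

\begin{proof}
First guess the variables whose value is $\omega$ and replace them by $\omega$ in $C$. In the $\omega$-free fragment this step is omitted. It remains to look for a solution $S$ with nonempty values. For such $S$ we have $S(\tau)=\omega$ iff $\paths(\tau)=\emptyset$.

Let $T$ now be the set of subterms of $C$. Guess a set $V$ of variables and a relation $R\subseteq T\times T$ that contains the constraints of $C$. For $\tau\in T$ define set expressions $U(\tau)$ and $D(\tau)$, meant to describe the simple types above and below $S(\tau)$. With $x$ an atom, put
\[
U(\omega)=\mathbf 0,\quad U(x)=x,\quad U(\sigma\cap\tau)=U(\sigma)\sqcup U(\tau),\quad U(\sigma\to\tau)=D(\sigma)\Rightarrow U(\tau).
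\]
Put $D(\tau)=\mathbf 1$ if $\paths(\tau)=\emptyset$. In all other cases put
\begin{gather*}
D(x)=x\ \text{ for }x\in A\cup V,\qquad D(\alpha)=\mathbf 0\ \text{ for }\alpha\notin V,\\
D(\sigma\cap\tau)=D(\sigma)\sqcap D(\tau),\qquad D(\sigma\to\tau)=U(\sigma)\Rightarrow D(\tau).
\end{gather*}
For a list $\bar\tau=\tau_1,\dots,\tau_k$ of members of $T$, let $F(\sigma;\bar\tau)=U(\sigma)$ if $k=0$. For $k\ge1$ let
\begin{align*}
F(\omega;\bar\tau)&=\mathbf 0,\\
F(x;\bar\tau)&=(\cdots(x\cdot U(\tau_1))\cdots)\cdot U(\tau_k),\\
F(\sigma'\cap\sigma'';\bar\tau)&=F(\sigma';\bar\tau)\sqcup F(\sigma'';\bar\tau),\\
F(\sigma'\to\sigma'';\bar\tau)&=\begin{cases}F(\sigma'';\tau_2,\dots,\tau_k)&\text{if }(\tau_1,\sigma')\in R,\\ \mathbf 0&\text{otherwise.}\end{cases}
\end{align*}
The set system $\mathscr D$ consists of $|\alpha|\ge1$ for all variables of $C$, of $|\alpha|=1$ for $\alpha\in V$, and of
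\[
x\subseteq F(\sigma;\tau_1,\dots,\tau_k)\qquad\text{for }(\sigma,\tau)\in R\text{ and }(\tau_1\to\dots\to\tau_k\to x)\in\paths(\tau),
\]
where $x$ is an atom. It has polynomial size. By Lemma~\ref{lem:sets} it suffices to show that an assignment $S$ with nonempty values solves $C$ iff it solves $\mathscr D$ for some $V$ and $R$.

Let $S$ satisfy the cardinality constraints. Call the guess \emph{exact} if $V$ is the set of variables with singleton values and $R=\{(\sigma,\tau)\mid S(\sigma)\le S(\tau)\}$. By simultaneous induction on $\tau$,
\begin{equation}\label{eq:ud}
\varphi\in U(\tau)^S\text{ implies }S(\tau)\le\varphi,\qquad \varphi\in D(\tau)^S\text{ implies }\varphi\le S(\tau),
\end{equation}
and both converses hold for the exact guess. The cases for $U$ are Lemma~\ref{lem:path}. For $D$, recall that $\varphi\le S(\alpha)$ iff $S(\alpha)=\{\varphi\}$. Further, if $S(\tau)\ne\omega$, then Lemma~\ref{lem:path}, applied to the paths of $S(\sigma\to\tau)$, shows that $\varphi\le S(\sigma\to\tau)$ iff $\varphi\equiv\varphi_1\to\varphi_2$ with $S(\sigma)\le\varphi_1$ and $\varphi_2\le S(\tau)$.

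By distributivity, $S(\sigma)\le S(\tau)$ holds iff
\begin{equation}\label{eq:goal}
S(\sigma)\le S(\tau_1)\to\dots\to S(\tau_k)\to\varphi
\end{equation}
for all $(\tau_1\to\dots\to\tau_k\to x)\in\paths(\tau)$ and all $\varphi\in x^S$. The right side of~\eqref{eq:goal} is a path. If $\sigma$ is an atom,~\eqref{eq:goal} says that $\sigma^S$ has a member $\varphi_1\to\dots\to\varphi_k\to\varphi$ with $S(\tau_i)\le\varphi_i$ for all $i$. Induction on $\sigma$, using~\eqref{eq:ud} and Lemma~\ref{lem:path}, now gives two facts.
\begin{enumerate}[label=(\roman*)]
\item For the exact guess,~\eqref{eq:goal} implies $\varphi\in F(\sigma;\bar\tau)^S$.
\item If $S(\tau_i)\le S(\sigma')$ for all $(\tau_i,\sigma')\in R$ with $\sigma'$ a proper subterm of $\sigma$, then $\varphi\in F(\sigma;\bar\tau)^S$ implies~\eqref{eq:goal}.
\end{enumerate}
By (i), a solution of $C$ solves $\mathscr D$ for the exact guess. By (ii) and induction on $|\sigma|+|\tau|$, a solution of $\mathscr D$ satisfies $S(\sigma)\le S(\tau)$ for all $(\sigma,\tau)\in R$, and so it solves $C$.
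\end{proof}

\subsection{\textsc{NExptime} lower bound}

We reduce from the following \NEXP-complete problem~\cite{PY86,KP91}.

\begin{problem}[Succinct 3-colourability]
For a Boolean circuit $G$ with $2n$ inputs, $n\ge1$, decide whether there is a map $\chi\colon\{0,1\}^n\to\{00,01,10\}$ with $\chi(u)\ne\chi(v)$ for all $u\ne v$ such that $G(uv)=1$.
\end{problem}

We use a single constant $\bullet$ and write type variables as capital letters when we think of them as sets. The \emph{bits} $0$ and $1$ are represented by $\bullet$ and $\bullet\to\bullet$. Define the pair $\pair\sigma\tau\equiv(\sigma\to\bullet)\to\tau$. Two applications of Lemma~\ref{lem:path} show, for simple $\varphi$, that
\begin{equation}\label{eq:pair}
\pair\sigma\tau\le\varphi\quad\text{iff}\quad\varphi\equiv\pair{\varphi_1}{\varphi_2}\text{ with }\sigma\le\varphi_1\text{ and }\tau\le\varphi_2.
\end{equation}
A \emph{position} is a string $p\in\{\lft,\rgt\}^*$. The partial operation $\varphi|_p$ is given by $\varphi|_\epsilon\equiv\varphi$, $\pair{\varphi_1}{\varphi_2}|_{\lft p}\equiv\varphi_1|_p$ and $\pair{\varphi_1}{\varphi_2}|_{\rgt p}\equiv\varphi_2|_p$. A statement about $\varphi|_p$ includes the assertion that it is defined. Bit strings are represented by $[\epsilon]\equiv\bullet$ and $[bu]\equiv\pair b{[u]}$, so the $i$-th bit of $u$ is at position $\rgt^{i-1}\lft$ of $[u]$. We write $\tgt(\varphi\to\psi)\equiv\psi$, and $\tgt(Y)$ for the set of targets of the arrows in $Y$.

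A set of constraints, possibly with fresh auxiliary variables, \emph{expresses} a condition if every rank~1 solution satisfies the condition, and every assignment of nonempty finite sets that satisfies the condition extends to a rank~1 solution with nonempty values.

\begin{lemma}\label{lem:gadgets}
Each of the following conditions is expressed by $\omega$-free constraints over the constant $\bullet$, computable in polynomial time.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\varphi\in X$ satisfies $\varphi|_{p_i}\in t_i$ for some $i\in\{1,\dots,r\}$. Here $r\ge1$, the $p_i$ are given positions, and each $t_i$ is a given variable or a bit, read as a singleton.
\item $X\subseteq\tgt(Y)$.
\item $|X|=1$.
\item For every $\varphi\in X$, the types $\varphi|_{p_1},\dots,\varphi|_{p_r}$ are bits, and a given circuit accepts them.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\gamma$ is a fresh variable.

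(i) Put $\at(\epsilon,t)\equiv t$, $\at(\lft p,t)\equiv\pair{\at(p,t)}\gamma$ and $\at(\rgt p,t)\equiv\pair\gamma{\at(p,t)}$. Use the constraint $\bigcap_i\at(p_i,t_i)\dotleq X$. It implies the condition by Lemma~\ref{lem:path}(ii) and~\eqref{eq:pair}. For the converse, let $\gamma$ consist of all subterms of members of $X$.

(ii) Use $Y\dotleq\gamma\to X$. It says that for every $\psi\in X$ there is a $\varphi\in\gamma$ with $(\varphi\to\psi)\in Y$. For the converse, let $\gamma$ consist of all subterms of members of $Y$.

(iii) Use $\gamma\doteq X\to\bullet$. In a solution $S$, the inequality $S(\gamma)\le S(X)\to\bullet$ gives a member $\varphi\to\bullet$ of $S(\gamma)$ with $S(X)\le\varphi$. The opposite inequality gives $\varphi\le S(X)$. Hence $S(X)=\{\varphi\}$. For the converse, take $\gamma=\{\varphi\to\bullet\}$.

(iv) Require $X\subseteq\tgt(\gamma)$. In the members of $\gamma$, let position $\rgt p_i$ stand for the $i$-th input of the circuit and position $\lft\rgt^{j-1}\lft$ for its $j$-th gate. Using clauses of the form (i), require that all these positions hold bits, that each gate has the value determined by its inputs, and that the output is $1$. This implies the condition. For the converse, let $\gamma$ consist of the types $\pair{[z]}\varphi$, where $\varphi\in X$ and $z$ lists the values of the gates on the input read from $\varphi$.
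\end{proof}

\begin{lemma}\label{lem:r1lower}
Rank~1 satisfiability is \NEXP-hard, with or without $\omega$, even with a single constant.
\end{lemma}

\begin{proof}
Let $G$ be a circuit with $2n$ inputs. For a simple type $\varphi$, let $\key(\varphi)$ be the string of bits at the positions $\lft\rgt^{i}\lft$ for $0\le i<n$, and let $\val(\varphi)$ be the string of bits at $\lft\rgt^{n}\lft$ and $\lft\rgt^{n+1}\lft$. Both are partial operations. Take the constraints
\[
W_0\doteq\bullet,\qquad W_{i+1}\doteq\pair0{W_i}\cap\pair1{W_i}\quad(0\le i<2n).
\]
By distributivity they say that $W_i=\{[w]\mid w\in\{0,1\}^i\}$. Add constraints that express the following conditions. This is possible by Lemma~\ref{lem:gadgets}, where part (i) with empty positions provides the plain inclusions.
\begin{enumerate}[label=(\alph*)]
\item $|H|=1$, \ $X\subseteq H\cup Z$, \ $Z\subseteq\tgt(Y)$, \ $Y\subseteq X$. \hfill (One chain)
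\item Every $\varphi\in Y$ has $\key(\varphi|_\rgt)<\key(\varphi)$, lexicographically. \hfill (Distinct keys)
\item $W_{2n}\subseteq\tgt(Q)$, and every $\varphi\in Q$ has $\varphi|_{\lft\lft}\in X$ and $\varphi|_{\lft\rgt}\in X$. \hfill (All pairs)
\item Every $\varphi\in Q$ has bits at the positions $\rgt^{i}\lft$ for $1\le i\le2n$. They spell $uv$, where $u=\key(\varphi|_{\lft\lft})$ and $v=\key(\varphi|_{\lft\rgt})$. The strings $\val(\varphi|_{\lft\lft})$ and $\val(\varphi|_{\lft\rgt})$ belong to $\{00,01,10\}$, and they differ if $u\ne v$ and $G(uv)=1$. \hfill (Colouring)
\end{enumerate}

Suppose that there is a rank~1 solution, and let $H=\{\psi\}$. By (a), every member of $X$ other than $\psi$ is the target of a larger member of $X$, and that member lies in $Y$. Since $X$ is finite, every member of $X$ has the form $\tgt^i(\psi)$ with $\psi,\dots,\tgt^{i-1}(\psi)\in Y$. By (b) the keys decrease strictly along this sequence, so no two members of $X$ have the same key. By (c) and (d), every $u\in\{0,1\}^n$ is the key of a member of $X$. Let $\chi(u)$ be $\val$ of this unique member. Conditions (c) and (d), applied to each $[uv]\in W_{2n}$, show that $\chi$ is a 3-colouring.

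Conversely, let $\chi$ be a 3-colouring, and let $u_1<\dots<u_m$ list $\{0,1\}^n$, so that $m=2^n\ge2$. Put $\psi_0\equiv\bullet$ and $\psi_i\equiv\pair{[u_i\chi(u_i)]}{\psi_{i-1}}$ for $1\le i\le m$. The sets
\begin{gather*}
X=\{\psi_1,\dots,\psi_m\},\qquad H=\{\psi_m\},\qquad Y=X\setminus\{\psi_1\},\qquad Z=X\setminus\{\psi_m\},\\
Q=\bigl\{\pair{\pair{\psi_i}{\psi_j}}{[u_iu_j]}\bigm|1\le i,j\le m\bigr\}
\end{gather*}
are nonempty and satisfy (a)--(d). They extend to a rank~1 solution with nonempty values. The constraints and this solution are $\omega$-free, so the reduction is correct in both variants.
\end{proof}

\begin{theorem}\label{thm:rank1}
Rank~1 satisfiability and rank~1 unification are \NEXP-complete, with or without $\omega$. This holds already for a single constant.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:r1upper} and~\ref{lem:r1lower}.
\end{proof}

\section{Conclusion and future work}\label{sec:concl}

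Algebraic intersection type unification is decidable, and the exponential time lower bound of~\cite{DMR17} is optimal with and without $\omega$. The \NEXP\ upper bound conjectured there for rank~1 holds and is also optimal. The difference between the two bounds has a concrete source: at rank~1 a constraint can force a variable to be a single simple type, and that type can store exponentially many consistent choices.

We have not treated solutions of a fixed rank greater than~1, negated constraints, or other subtyping theories. The interpolation argument depends on the theory mainly through Lemma~\ref{lem:path}, so theories with a similar description of the paths above a type are natural next candidates.

\end{document}
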